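\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\dds}{\frac{d}{ds}\Big\vert_{s=0}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\pb}{^\star}
\newcommand{\Jpi}{\mathcal{J}\pi}
\newcommand{\Mor}{\mathcal{M}(\pi)}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The field equations from a single form]{Classical field theory on Lie algebroids:\\ the field equations from a single form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Mart\'{\i}nez's theorem that the critical sections of a first order field theory on a Lie algebroid are the solutions of its Euler--Lagrange equations. Freezing the first derivatives of the Lagrangian along the given field produces a differential form on the algebroid itself, and the equations are read off from its exterior differential. No lift or prolongation to the jet bundle is needed. We also examine how the theorem depends on the class of variations.
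\end{abstract}

\maketitle

\section{Introduction}

Lagrangian mechanics on Lie algebroids goes back to Weinstein~\cite{Weinstein}, and Mart\'{\i}nez~\cite{Source} carried it over to first order field theory. His fields are the Lie algebroid morphisms $\Phi\colon TN\to E$ that split a given morphism $\pi\colon E\to TN$, and they are varied along the flows of vertical sections $\sigma$ of $E$. His main result~\cite[Theorem~5]{Source} identifies the critical sections with the solutions of a system of Euler--Lagrange equations. This system covers both the usual field equations and the covariant Euler--Poincar\'e equations of~\cite{CaRaSh}.

The derivations known to us first work out how a variation moves the jet of the field. In~\cite{Source} this takes a whole section. The flow of $\sigma$ is lifted to the jet bundle, a Lie derivative is constructed on an auxiliary bundle of linear maps, and the generator of the lifted flow is characterized through affine functions and then computed in coordinates. An integration by parts completes the proof. The theory is reviewed in~\cite{Survey}, and it is recast in~\cite{Multi} by means of a Cartan form on a prolonged algebroid. For $\dim N=1$, the variations are obtained in~\cite{Paths} from the canonical involution of a prolongation; see also~\cite{GrGr}. The general scheme for constrained actions described in~\cite{AbLy} takes the formula for the variations as its input.

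Our aim is to remove this step. Rather than lift the variation to the space where the Lagrangian lives, we bring the Lagrangian down to $E$, where the variation already acts. The first variation at $\Phi$ sees only the first derivatives of $L$ along $\Phi$. We may therefore replace $L$ by a linear Lagrangian, and a linear Lagrangian is a differential form $\lambda$ on $E$. The formulas of Cartan and Stokes then give the first variation as $\int\Phi\pb i_\sigma d\lambda$. The only calculation left is that of $d\lambda$, which takes the place of both the lift and the integration by parts.

The ingredients have a history. Comparing a Lagrangian with a differential form tangent to it is the idea behind Hilbert's invariant integral, Weyl's geodesic fields~\cite{Weyl} and the Cartan form~\cite{GoSt}. Bojowald, Kotov and Strobl~\cite{BoKoSt} use the Lie derivative on $E$ to describe gauge transformations of bundle maps. What we add is the observation that a form with frozen coefficients suffices here, so that the whole proof stays within the Cartan calculus of $E$.

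Two points about the statement need mention. First, \emph{critical} means stationary under the admissible variations of~\cite{Source}, which is the sense used in the proof given there. If all curves of morphisms are allowed, the equations remain necessary, but they are not sufficient in general. We give a counterexample, and we show that sufficiency does hold for all curves supported in a coordinate cube when $\dim N\geq2$. Second, we correct a misprinted sign in the morphism condition.

Sections~\ref{preliminaries} and~\ref{jets} set up the objects that occur in the statement. Section~\ref{variational} contains the theorem and its proof, followed by the discussion of arbitrary curves, on which the proof does not depend. Two examples are given in section~\ref{examples}.

\subsection*{Notation}
Everything is smooth, manifolds have no boundary, and repeated indices are summed. A \emph{form on $E$} is a section of $\bigwedge E^*$, and $\Phi\pb$ denotes the pullback of forms by a vector bundle map $\Phi$. We write $\partial_a=\partial/\partial x^a$.

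\section{Preliminaries on Lie algebroids}
\label{preliminaries}

\subsection*{Exterior differential}
Let $E\to M$ be a Lie algebroid with anchor $\rho$. Its exterior differential is the derivation $d$ of degree one given on functions and 1-forms by
\[
df(\sigma)=\rho(\sigma)f,\qquad
d\theta(\sigma,\eta)=\rho(\sigma)\theta(\eta)-\rho(\eta)\theta(\sigma)-\theta([\sigma,\eta]).
\]
It satisfies $d^2=0$, so it commutes with the Lie derivative $d_\sigma=i_\sigma d+d\,i_\sigma$ along any section $\sigma$. A vector bundle map $\Phi$ between Lie algebroids is a \emph{morphism} if $\Phi\pb d=d\,\Phi\pb$.

\subsection*{Flow of a section}
The following standard fact (compare~\cite[Theorem~1]{Source}) is needed to pose the variational problem. We include its proof.

\begin{lemma}\label{flow}
A compactly supported section $\sigma$ of $E$ generates a unique one-parameter group $\Psi_s$ of vector bundle automorphisms of $E$ such that, on forms,
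\begin{equation}\label{eq:flow}
\frac{d}{ds}\Psi_s\pb=\Psi_s\pb\,d_\sigma=d_\sigma\Psi_s\pb .
\end{equation}
Each $\Psi_s$ is a morphism, and is the identity over $M\setminus\supp\sigma$.
\end{lemma}

\begin{proof}
View 1-forms as fiberwise linear functions on $E$. By the Leibniz rule, $d_\sigma$ acts on functions and 1-forms as a unique vector field on $E$. If a local coframe $\{e^I\}$ defines fiber coordinates $z^I$ and $d_\sigma e^I=A^I_Je^J$, this field is $\rho(\sigma)+A^I_Jz^J\partial/\partial z^I$. It vanishes over $M\setminus\supp\sigma$. As $\rho(\sigma)$ has compact support and the equations for $z$ are linear, its flow $\Psi_s$ is complete and fiberwise linear. Equation~\eqref{eq:flow} holds in degrees $0$ and $1$ by construction, and hence in all degrees. Finally,
\[
\frac{d}{ds}\bigl(\Psi_s\pb\,d\,\Psi_{-s}\pb\bigr)
=\Psi_s\pb\,(d_\sigma d-d\,d_\sigma)\,\Psi_{-s}\pb=0,
\]
so that $\Psi_s\pb d=d\,\Psi_s\pb$.
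\end{proof}

\section{Jets and morphisms}
\label{jets}

\subsection*{Jets}
Let $\nu\colon M\to N$ be a fiber bundle, $\omega$ a volume form on $N$, and $r=\dim N$. Let $\pi\colon E\to TN$ be a fiberwise surjective morphism over $\nu$. A section $\sigma$ of $E$ is \emph{vertical} if $\pi\circ\sigma=0$. A \emph{jet} at $m\in M$ is a linear right inverse of $\pi\colon E_m\to T_{\nu(m)}N$, and the jets form a bundle $\Jpi\to M$. A \emph{section of $\pi$} is a vector bundle map $\Phi\colon TN\to E$ with $\pi\circ\Phi=\operatorname{id}$. It covers a section $\phi$ of $\nu$ and provides a jet at each point $\phi(x)$.

We identify a form $\beta$ on $N$ with the form $\pi\pb\beta$ on $E$. This identification commutes with $d$. Moreover $\Phi\pb\beta=\beta$ for every section $\Phi$ of $\pi$, and $i_\sigma\beta=0$ for every vertical $\sigma$.

An \emph{adapted chart} is an open set $W\subset M$ with fibered coordinates $(x^a,u^A)$ such that $\omega=dx^1\wedge\dots\wedge dx^r$, together with a frame $\{e_a,e_\alpha\}$ of $E$ such that $\pi(e_a)=\partial_a$ and $\pi(e_\alpha)=0$. Such charts cover $M$. The dual frame is $\{dx^a,e^\alpha\}$. Writing $\rho^A_I=\rho(e_I)u^A$ and $[e_I,e_J]=C^K_{IJ}e_K$, where $I,J,K$ run over the whole frame, we have
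\begin{equation}\label{eq:structure}
\begin{aligned}
du^A&=\rho^A_a\,dx^a+\rho^A_\alpha e^\alpha,\\
de^\alpha&=-\tfrac12C^\alpha_{ab}\,dx^a\wedge dx^b-C^\alpha_{a\gamma}\,dx^a\wedge e^\gamma-\tfrac12C^\alpha_{\beta\gamma}\,e^\beta\wedge e^\gamma .
\end{aligned}
\end{equation}
We put $\omega_a=i_{\partial_a}\omega$, so that $d\omega_a=0$ and $dx^b\wedge\omega_a=\delta^b_a\,\omega$.

The chart induces coordinates $(x^a,u^A,y^\alpha_a)$ on $\Jpi$, in which a jet sends $\partial_a$ to $e_a+y^\alpha_ae_\alpha$. A section $\Phi$ of $\pi$ thus has components $u^A(x)$, $y^\alpha_a(x)$ on $\phi^{-1}(W)$, with $\Phi\pb e^\alpha=y^\alpha_a\,dx^a$. By~\eqref{eq:structure},
\begin{equation}\label{eq:Z}
\Phi\pb(i_{e_\alpha}de^\gamma)=Z^\gamma_{a\alpha}\,dx^a,
\qquad\text{where}\quad
Z^\gamma_{a\alpha}=C^\gamma_{a\alpha}+C^\gamma_{\beta\alpha}y^\beta_a .
\end{equation}

\subsection*{Morphisms}
Let $\Mor$ be the set of sections of $\pi$ that are morphisms. The identity $\Phi\pb d=d\,\Phi\pb$ is automatic on forms coming from $N$. By the chain rule and the Leibniz rule, it is then enough to impose it on $u^A$ and $e^\alpha$. By~\eqref{eq:structure}, $\Phi\in\Mor$ if and only if, in every adapted chart,
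\begin{gather}
\partial_au^A=\rho^A_a+\rho^A_\alpha y^\alpha_a,\label{eq:M1}\\
\partial_by^\alpha_a-\partial_ay^\alpha_b
+C^\alpha_{b\gamma}y^\gamma_a-C^\alpha_{a\gamma}y^\gamma_b
+C^\alpha_{\beta\gamma}y^\beta_by^\gamma_a+C^\alpha_{ba}=0.\label{eq:M2}
\end{gather}
The last term of~\eqref{eq:M2} is printed as $C^\alpha_{ab}$ in~\cite{Source}. The first example in section~\ref{examples} confirms the sign given here.

\section{Variational calculus}
\label{variational}

\subsection*{Variational problem}
A Lagrangian $L\in C^\infty(\Jpi)$ defines the action $\Act(\Phi)=\int_NL(\Phi)\,\omega$ on $\Mor$. Let $\Phi\in\Mor$, and let $\sigma$ be a compactly supported vertical section with flow $\Psi_s$. Since $d_\sigma$ annihilates the forms coming from $N$, equation~\eqref{eq:flow} gives $\pi\circ\Psi_s=\pi$. Hence
\[
\Phi_s=\Psi_s\circ\Phi
\]
is a curve in $\Mor$, and it agrees with $\Phi$ outside the compact set $\phi^{-1}(\supp\sigma)$. These curves are the \emph{admissible variations} of~\cite{Source}. The morphism $\Phi$ is a \emph{critical section} of $\Act$ if
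\[
\delta\Act(\sigma)=\int_N\dds L(\Phi_s)\,\omega
\]
vanishes for every such $\sigma$. This integral always exists, and it is the derivative of $\Act(\Phi_s)$ at $s=0$ whenever the action converges.

\subsection*{Equations for critical sections}

\begin{theorem}[Mart\'{\i}nez]\label{main}
A section $\Phi$ of $\pi$ is a critical section of $\Act$ if and only if, in every adapted chart, its components satisfy~\eqref{eq:M1}, \eqref{eq:M2} and
\begin{equation}\label{eq:EL}
\frac{d}{dx^a}\left(\pd{L}{y^\alpha_a}\right)
=\pd{L}{y^\gamma_a}Z^\gamma_{a\alpha}+\pd{L}{u^A}\rho^A_\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Equations~\eqref{eq:M1} and~\eqref{eq:M2} say that $\Phi\in\Mor$, which we now assume. Fix an adapted chart $W$ and put $U=\phi^{-1}(W)$. Evaluating the derivatives of $L$ along $\Phi$ gives functions of $x\in U$ alone,
\[
q_A=\pd{L}{u^A}(\Phi),\qquad p^a_\alpha=\pd{L}{y^\alpha_a}(\Phi).
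\]
With these as coefficients, define an $r$-form on $E$, over $W\cap\nu^{-1}(U)$, by
\[
\lambda=q_Au^A\,\omega+p^a_\alpha\,e^\alpha\wedge\omega_a .
\]
The pullback of $\lambda$ by any section of $\pi$ with components $(\tilde u,\tilde y)$ is $(q_A\tilde u^A+p^a_\alpha\tilde y^\alpha_a)\,\omega$. So, by the chain rule, $L(\Phi_s)\,\omega$ and $\Phi_s\pb\lambda=\Phi\pb\Psi_s\pb\lambda$ have the same derivative at $s=0$ at every point of $U$. Using~\eqref{eq:flow} and the fact that $\Phi$ is a morphism, we obtain
\begin{equation}\label{eq:cartan}
\dds L(\Phi_s)\,\omega=\Phi\pb d_\sigma\lambda
=\Phi\pb(i_\sigma d\lambda)+d(\Phi\pb i_\sigma\lambda).
\end{equation}
Because $q_A$ and $p^a_\alpha$ depend only on $x$,
\[
d\lambda=(q_A\rho^A_\alpha-\partial_ap^a_\alpha)\,e^\alpha\wedge\omega+p^a_\gamma\,de^\gamma\wedge\omega_a .
\]
Suppose that $\supp\sigma\subset W$, and write $\sigma\circ\phi=\xi^\alpha e_\alpha$. The last term of~\eqref{eq:cartan} integrates to zero by Stokes' theorem, and~\eqref{eq:Z} gives
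\begin{equation}\label{eq:first}
\delta\Act(\sigma)=\int_U\Phi\pb(i_\sigma d\lambda)
=\int_U\bigl(q_A\rho^A_\alpha-\partial_ap^a_\alpha+p^a_\gamma Z^\gamma_{a\alpha}\bigr)\,\xi^\alpha\,\omega .
\end{equation}

All functions $\xi^\alpha\in C^\infty_c(U)$ occur here: take $\sigma=\chi\,(\xi^\alpha\circ\nu)\,e_\alpha$, with $\chi\in C^\infty_c(W)$ equal to $1$ on $\phi(\supp\xi)$. Hence, if $\Phi$ is critical, the coefficient of each $\xi^\alpha$ in~\eqref{eq:first} vanishes, which is~\eqref{eq:EL}.

Conversely, if~\eqref{eq:EL} holds, then $\delta\Act(\sigma)=0$ whenever $\sigma$ is supported in an adapted chart. By~\eqref{eq:cartan}, $\delta\Act(\sigma)$ is linear in $\sigma$, so a partition of unity gives $\delta\Act(\sigma)=0$ for every compactly supported vertical $\sigma$.
\end{proof}

\begin{remark}
The form $\Phi\pb i_\sigma\lambda=p^a_\alpha\xi^\alpha\omega_a$ is the Noether current of~\cite{Source}, evaluated on $\Phi$. If $L$ is invariant under the flow of $\sigma$ and $\Phi$ is critical, then~\eqref{eq:cartan} says that this form is closed. This is Noether's theorem.
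\end{remark}

\subsection*{Arbitrary curves of morphisms}
One could ask instead that the action be stationary along every smooth curve in $\Mor$ that starts at $\Phi$ and agrees with it outside a fixed compact set. Admissible variations are among these curves, so by Theorem~\ref{main} this condition also implies~\eqref{eq:EL}. The converse is false, as section~\ref{examples} shows, but it holds locally when $r\geq2$. The argument is that of the Poincar\'e lemma with compact supports, with integration replaced by the linear equation used to construct homotopies of paths in~\cite{CrFe}.

\begin{proposition}\label{local}
Let $r\geq2$ and $\Phi\in\Mor$. Let $W$ be an adapted chart and $Q\subset\phi^{-1}(W)$ a compact coordinate cube. Every smooth curve in $\Mor$ that starts at $\Phi$ and agrees with it outside $Q$ is tangent at $s=0$ to an admissible variation. In particular, if $\Phi$ satisfies~\eqref{eq:EL}, the action is stationary along every such curve.
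\end{proposition}

\begin{proof}
We work in a slightly larger open cube $B$ with $Q\subset B\subset\phi^{-1}(W)$. The derivative $(\dot u,\dot y)$ of the curve at $s=0$ vanishes outside $Q$ and solves the linearization of~\eqref{eq:M1}--\eqref{eq:M2} at $\Phi$. Applying~\eqref{eq:flow} to $u^A$ and $e^\alpha$, and using~\eqref{eq:Z}, we find that the derivative of an admissible variation is
\[
G\xi=\bigl(\rho^A_\alpha\xi^\alpha,\ \partial_a\xi^\alpha+Z^\alpha_{a\beta}\xi^\beta\bigr).
\]
So $G\xi$ solves the linearized equations as well. As this is a local property, it holds for every smooth $\xi$ on $B$.

Let $B_-$ be the part of $B$ where $x^1<\min_Qx^1$. Let $\xi$ be the solution on $B$ of the linear ordinary differential equation
\[
\partial_1\xi^\alpha+Z^\alpha_{1\beta}\xi^\beta=\dot y^\alpha_1
\]
that vanishes on $B_-$. Then $(v,w)=(\dot u,\dot y)-G\xi$ solves the linearized equations, vanishes on $B_-$, and has $w^\alpha_1=0$. Those equations therefore express $\partial_1v^A$ and $\partial_1w^\alpha_a$ as homogeneous linear functions of $(v,w)$. By uniqueness $(v,w)=0$, that is, $(\dot u,\dot y)=G\xi$.

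On $B\setminus Q$ we now have $\partial_a\xi^\alpha+Z^\alpha_{a\beta}\xi^\beta=0$ for all $a$. This set contains $B_-$, and it is connected because $r\geq2$. Uniqueness along paths gives $\xi=0$ on $B\setminus Q$. Thus $\xi$ has compact support, and it comes from a compactly supported vertical section as in the proof of Theorem~\ref{main}.
\end{proof}

\section{Examples}
\label{examples}

\subsection*{Standard case}
Let $E=TM$ and $\pi=T\nu$. In a coordinate frame,
\[
\lambda=q_Au^A\,\omega+p^a_A\,du^A\wedge\omega_a,
\qquad
d\lambda=(q_A-\partial_ap^a_A)\,du^A\wedge\omega,
\]
so the classical Euler--Lagrange equations say exactly that $\lambda$ is closed.

To check the sign in~\eqref{eq:M2}, take a single field $u$ and the frame formed by $e_a=\partial_a+\Gamma_a(x)\,\partial/\partial u$ and $\partial/\partial u$. The only bracket coefficients are $C_{ab}=\partial_a\Gamma_b-\partial_b\Gamma_a$. The morphism $T\phi$ has $y_a=\partial_au-\Gamma_a$, and so $\partial_by_a-\partial_ay_b+C_{ba}=0$.

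\subsection*{Closed 1-forms on a torus}
Let $M=N=\Real^r/\mathbb{Z}^r$ and $E=TN\times\Real$. Both $\pi$ and the anchor are the first projection, and all brackets of the constant frame vanish. Then $\Mor$ is the space of closed 1-forms $y=y_a\,dx^a$, and the admissible variations are $y+s\,d\xi$. For $L=\frac12\sum_a(y_a)^2$, equation~\eqref{eq:EL} reads $\sum_a\partial_ay_a=0$, so $y=dx^1$ is critical.

However, along the curve of morphisms $(1+s)\,dx^1$ the action is $\frac12(1+s)^2$, which is not stationary at $s=0$. Thus, in every dimension, the ``if'' part of Theorem~\ref{main} would be false if all curves in $\Mor$ were allowed. For $r=1$, the curve $(1+sf)\,dx^1$, with $f\geq0$ a nonzero bump function of small support, shows that Proposition~\ref{local} needs $r\geq2$. This agrees with the restriction to homotopy classes of paths made in~\cite{Paths}.

\section{Conclusions}

Once the variational problem has been posed, the Euler--Lagrange equations on a Lie algebroid follow from Cartan's formula applied to the single form $\lambda$. The jet bundle serves only as the domain of the Lagrangian. As in~\cite{Source}, the Lagrangian need not be regular, and the algebroid need not be transitive or integrable. The restriction to admissible variations cannot be dropped in general, although for $r\geq2$ it is automatic, to first order, for variations supported in a coordinate cube.

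\end{document}
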